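\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\Lc}{\Lambda_\chi}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Fp}{\mathrm{Fp}\!\int}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{\bf Magnetic Moments of Heavy Baryons at Two Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The chiral expansion of the magnetic moments of baryons with one heavy quark,
known so far at one loop, is carried to two loops. For the sextet ($S^{(*)}$)
in the heavy quark limit we obtain all terms through ${\cal O}(1/\Lc^4)$, with
their full dependence on the $\pi$, $K$ and $\eta$ masses and on the
sextet--triplet splitting. The two-loop graphs reduce to single integrals and
contain only lowest order couplings. We renormalize them and, for vanishing
splitting, give the coefficient of $m^3\ln m$ in closed form. For the triplet
($T$) we evaluate the two-loop term induced by the hyperfine interaction.
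\end{abstract}

\section{Introduction}

A heavy quark with mass $m_Q\to\infty$ is a static colour source whose spin
decouples. The light degrees of freedom bound to it interact with the Goldstone
octet as dictated by chiral symmetry. Heavy Hadron Chiral Perturbation Theory
(HHCPT) uses both facts to expand low-energy observables in $1/m_Q$ and in
$1/\Lc$, where $\Lc=4\pi f$ and $f\simeq93$ MeV \cite{hh,chogeo}.

The magnetic moments (MM) of triplet baryons were studied in this framework by
Savage \cite{sava}. Ba\~nuls, Scimemi, Bernab\'eu, Gim\'enez and Pich \cite{ban}
obtained the corrections of order $1/\Lc^2$ for the sextet and $1/(m_Q\Lc^2)$
for the triplet. Partially quenched \cite{tib} and covariant \cite{shi} versions
followed. The highest order reached is $1/\Lc^3$, in the work of Wang, Meng and
collaborators \cite{wang,meng}. All these are one-loop calculations. Meanwhile,
lattice QCD has produced $\Sigma_c$ and $\Omega_c$ moments for pion masses
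between 135 and 317 MeV \cite{lat}.

Here we compute the next order, $1/\Lc^4$, where two-loop graphs first appear.
We know of no earlier two-loop result for these moments. The closest
calculations concern the nucleon. Friedman \cite{fried} evaluated its MM to
fourth order in a cut-off meson theory. In chiral perturbation theory its mass
\cite{mcg,schi} and the spectral functions of its isovector form factors
\cite{kaiser} are known at two loops.

We extract the MM from the energy in a background field, a method used at one
loop for instance in ref.~\cite{tibB}. The calculation is short because, for a
static baryon, a weak field only shifts the masses of the meson partial waves.

Section~\ref{sec:form} classifies the contributions. Section~\ref{sec:S}
evaluates and renormalizes them for the $S$-baryons. The $T$-baryons are treated
in section~\ref{sec:T}, and section~\ref{sec:fin} contains our conclusions.

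\section{HHCPT formalism in a uniform magnetic field}
\label{sec:form}

We work in the baryon rest frame, with exact isospin symmetry. A $T$-baryon has
light spin state $|0\rangle$ and is antisymmetric in its two light flavours. An
$S$-baryon has light spin state $|n\rangle$, $n=1,2,3$, and is symmetric. Define
\begin{equation}
\langle m|J^i|n\rangle=-i\epsilon_{imn},\qquad
K^i=|0\rangle\langle i|+|i\rangle\langle0|,\qquad
O_\pm=O^{(1)}\pm O^{(2)},
\label{eq:JK}
\end{equation}
where the flavour matrix $O$ acts on the first or the second index. With
$t^A=\lambda^A/2$, $\pi=\pi^At^A$ and $\xi=e^{i\pi/f}$, the axial current is
\begin{equation}
\xi_\mu=\xi_\mu^At^A=\frac1f\Big(D_\mu\pi-\frac1{6f^2}[\pi,[\pi,D_\mu\pi]]
+\dots\Big),
\label{eq:xi}
\end{equation}
and the meson kinetic term is $f^2\tr\xi_\mu\xi^\mu$. The lowest order baryon
lagrangian \cite{chogeo} becomes
\begin{equation}
{\cal L}=\psi^\dagger\big(iD_0-H_0+X^{iA}\xi_i^A\big)\psi,\qquad
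X^{iA}=a\,J^it_+^A+b\,K^it_-^A .
\label{eq:lag}
\end{equation}
Here $H_0$ equals $\Delta=M_S-M_T$ on the sextet and zero on the triplet. Up to
signs, $a=g_2/2$ and $b=g_3/\sqrt2$ in the notation of ref.~\cite{ban}.

We place the baryon at the origin in a field $B$ along the third axis and define
$\mu=-\partial E/\partial B$ at $B=0$. For an unstable baryon $E$ is the pole
position. Let $\mu_l$ be the moment of the light system with $J^3=1$, and let
$\mu_Q\simeq eQ_Q/2m_Q$ be that of the heavy quark. Then
\begin{equation}
\mu(S)=\tfrac23\mu_l-\tfrac13\mu_Q,\qquad \mu(S^*)=\mu_l+\mu_Q .
\end{equation}
As in ref.~\cite{ban}, $1/m_Q$ corrections to $\mu_l$ are not included.

In the gauge ${\bf A}=\frac12{\bf B}\times{\bf r}$ the potential vanishes at the
baryon. To first order in $B$, the Klein--Gordon operator of a meson of charge
$Q_\alpha$ contains $-\nabla^2+m^2-eBQ_\alpha L^3$. Hence partial waves do not
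mix, and the channel $\alpha$ with $L^3=l_\alpha$ has squared mass
\begin{equation}
m_\alpha^2-eB\zeta_\alpha,\qquad \zeta_\alpha=Q_\alpha l_\alpha .
\label{eq:shift}
\end{equation}
At the origin $\pi$ and $\partial_0\pi$ contain only S-waves, which are not
shifted. The gradient $\partial_i\pi$ contains only P-waves, with spectral
density
\begin{equation}
\frac{(\omega^2-m_\alpha^2+eB\zeta_\alpha)^{3/2}}{12\pi^2}
=\frac{k^3+\frac32eB\zeta_\alpha k}{12\pi^2}+{\cal O}(B^2),\qquad
k=\sqrt{\omega^2-m_\alpha^2}.
\label{eq:rho}
\end{equation}
We write $X_\alpha$ for the component of $X^{iA}$ that emits the P-wave meson
$\alpha$.

To regularize, we continue space to $3-2\varepsilon$ dimensions and keep the
index of $X^{iA}$ in the three physical directions. This respects chiral and
gauge invariance and leaves the spin algebra unchanged. It replaces $k^3$ by
$k^{3-2\varepsilon}$, up to a normalization.

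Count $\Delta$ and the meson masses as ${\cal O}(p)$. Count $eB$ and the quark
mass matrix $\chi$ as ${\cal O}(p^2)$. A graph with $N_L$ loops, baryon vertices
of order $d$ and mesonic vertices of order $d'$ contributes to $\mu$ at order
$1/\Lc^{N}$, with
\begin{equation}
N=2N_L+\sum(d-1)+\sum(d'-2).
\end{equation}
Time derivatives on baryon fields in higher order vertices are removed by field
redefinitions. Powers of $\Delta$ are absorbed in the couplings, as in
ref.~\cite{ban}. The baryon states do not mix at $B=0$, so off-diagonal
self-energies affect $E$ only at ${\cal O}(B^2)$. For $N\le4$ the contributions
are then as follows.

\medskip\noindent
1) {\em Tree graphs.} The vertices without mesons form a matrix $H-BM$. Here $H$
is $H_0$ plus terms linear in $\chi$. At lowest order
$M=h_0J^3Q_++h_0'K^3Q_-$, with $Q={\rm diag}(e_u,e_d,e_s)$. Including the terms
linear in $\chi$, a sextet baryon with light flavours $p,r$ has
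\begin{equation}
\av M=(h_0+h_1\tr\chi)(e_p+e_r)+h_2(e_p\chi_p+e_r\chi_r)
+h_3(e_p\chi_r+e_r\chi_p)+h_4\tr Q\chi .
\label{eq:tree}
\end{equation}

\medskip\noindent
2) {\em One meson line with both ends on one vertex.} For $d=2$, terms linear in
$B$ come from $[\pi,[\pi,Q]]$ in the chiral completion of $M$ and from
$\epsilon_{ijk}J^i[\xi_j,\xi_k]$. Both give the tadpole of a charged meson times
the same flavour factor, so they involve a single constant $\kappa$. For $d=3$,
parity requires the extra derivative to be a time derivative. The tadpole is
then odd in the loop energy and vanishes, or it redefines $\kappa$.

\medskip\noindent
3) {\em One meson line joining two vertices.} All the baryons have the same
parity, so a one-meson vertex has an odd number of spatial derivatives. There is
thus no new vertex with $d=2$. A vertex with $d=3$ is paired with $X$, so only
its P-wave part matters. After use of the equations of motion it is either a
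correction to $X_\alpha$ linear in $\chi$, or a term $BY_\alpha$, where $Y$ is
the general $SU(3)$-covariant vertex linear in $Q$.

The mesonic vertices with $d'=4$ shift the meson masses and rescale $X$. They
have no other effect. Indeed, $F^{\mu\nu}D_\mu\pi^\dagger D_\nu\pi$ is
${\cal O}(B^2)$ after integration by parts, and the anomalous three-meson vertex
vanishes when two of its legs are joined.

Let $R(\omega)=(H-\av H+\omega-i0)^{-1}$. Differentiating the second order
energy with the help of Eq.~(\ref{eq:rho}) gives
\begin{align}
\mu^{(1)}=\frac1{12\pi^2f^2}\sum_\alpha\int_{m_\alpha}^\infty\!d\omega\,
\Big\langle&\tfrac32e\zeta_\alpha k\,X_\alpha^\dagger RX_\alpha
+k^3X_\alpha^\dagger R\,(M-\av M)\,RX_\alpha\nonumber\\
&+k^3\big(Y_\alpha^\dagger RX_\alpha+X_\alpha^\dagger RY_\alpha\big)\Big\rangle,
\label{eq:one}
\end{align}
where $X$ includes its correction linear in $\chi$.

\medskip\noindent
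4) {\em Two loops with lowest order vertices.} The number of loops is the number
of meson lines minus the number of mesonic vertices. So either two lines end on
the baryon, or one does and is dressed by a four-meson tadpole.

The vertices in $D_0$ have only S-wave legs and cannot be joined to $X$. Graphs
containing them are independent of $B$, or contain the vanishing tadpole of
$[\pi,\partial_0\pi]$.

In the three-meson vertex the two undifferentiated fields of Eq.~(\ref{eq:xi})
must be contracted with each other. This multiplies $\xi_\mu^A$ by a factor
$1-u_A$ with no term linear in $B$. The same contraction in
$f^2\tr\xi_\mu\xi^\mu$ multiplies the kinetic term by $1-2u_A$, and therefore
the field by $1+u_A$. The two factors cancel, as is familiar from the
Goldberger--Treiman relation. The other contractions in the four-meson vertex
vanish or give a $B$-independent mass shift. We include this shift by using
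physical meson masses in Eq.~(\ref{eq:one}).

Only the graphs with four vertices $X$ are left. Fourth order perturbation
theory gives
\begin{gather}
E^{(4)}=-\frac{1}{2(12\pi^2f^2)^2}\sum_{\alpha\beta}
\int d\omega_1d\omega_2\,k_1^3k_2^3\,{\cal N}_{\alpha\beta},\label{eq:E4}\\
{\cal N}_{\alpha\beta}=\av{{\cal A}^\dagger R(\omega_1+\omega_2){\cal A}}
+s_\alpha(\omega_1)s_\beta'(\omega_2)+s_\alpha'(\omega_1)s_\beta(\omega_2),
\nonumber\\
{\cal A}=X_\beta R(\omega_1)X_\alpha+X_\alpha R(\omega_2)X_\beta,\qquad
s_\alpha(\omega)=\av{X_\alpha^\dagger R(\omega)X_\alpha},\nonumber
\end{gather}
where the dagger does not act on $i0$. Either line can carry the shift
(\ref{eq:shift}), so
\begin{equation}
\mu^{(2)}=\frac{e}{96\pi^4f^4}\sum_{\alpha\beta}\zeta_\alpha
\int d\omega_1d\omega_2\,k_1k_2^3\,{\cal N}_{\alpha\beta}.
\label{eq:two}
\end{equation}
Here $H$ may be replaced by $H_0$. The one-loop shift of the baryon masses is
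part of Eq.~(\ref{eq:two}) and is not included in $H$.

Eqs.~(\ref{eq:one}) and (\ref{eq:two}) do not rely on the special form of $H_0$
and $X$. They hold for any static multiplet of a single parity, for any state
that does not mix at $B=0$.

\section{Two-loop results for $S$-baryons ($s_l=1$)}
\label{sec:S}

Through ${\cal O}(1/\Lc^4)$ the sextet moments are
\begin{equation}
\mu_l=\av M+\frac{\kappa}{f^2}\,\av1F_0+\mu^{(1)}+\mu^{(2)},
\label{eq:main}
\end{equation}
with
\begin{equation}
\mu^{(2)}=\frac{e}{96\pi^4f^4}\Big\{\sum_{\rm paths}
g\,\big(C_{\rm o}I_{\rm o}+C_{\rm i}I_{\rm i}+2C_{\rm c}I_{\rm c}\big)
+({\cal FG})'(0)\Big\},
\label{eq:S}
\end{equation}
\[
{\cal F}(x)=\av1\big[a^2F(x)+b^2F(x-\Delta)\big],\qquad
{\cal G}(x)=2a^2N_+G(x)+b^2N_-G(x-\Delta).
\]
A path is the sequence of the three intermediate multiplets. Their energies
$x,y,z$ are $0$ for $S$ and $-\Delta-i0$ for $T$. The labels o and i denote
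nested loops with the field on the outer or the inner meson, and c denotes the
two equal crossed graphs. The coefficients are listed in Table~\ref{tab:S}. We
first define the integrals and flavour factors, and then derive them.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
path & $g$ & $C_{\rm o}$ & $C_{\rm i}$ & $C_{\rm c}$\\ \hline
$SSS$ & $a^4$ & $2\av{N'_+}_S$ & $\Phi_+$ & $\av{\Gamma_{++}}_S$\\
$STS$ & $a^2b^2$ & $\av{N'_-}_S$ & $\Phi_+$ & $-\av{\Gamma_{-+}}_S$\\
$TSS$ & $a^2b^2$ & $0$ & $-2\Phi_0$ & $-2\av{\Gamma_{-+}}_T$\\
$SST$ & $a^2b^2$ & $0$ & $-2\Phi_0$ & $-\av{\Gamma_{+-}}_S$\\
$TST$ & $b^4$ & $3\av{N'_-}_T$ & $0$ & $\av{\Gamma_{--}}_T$\\ \hline
\end{tabular}
\caption{Two-loop coefficients for all six $S$-baryons.}
\label{tab:S}
\end{table}

The finite part $\Fp d\omega$ is obtained by integrating from threshold to
$\bar\omega\to\infty$ and dropping all terms with a positive power of
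$\bar\omega$ or of $\ln(2\bar\omega/\nu)$. Here $\nu$ is the renormalization
scale. With $L=\ln(m/\nu)$, the one-loop functions are
\begin{align}
F_0&=\Fp d\omega\,k=\tfrac14m^2(2L-1),\nonumber\\
F(x)&=\Fp\frac{d\omega\,k}{\omega+x}=xL-\sqrt{m^2-x^2}\,\arccos\frac xm,
\label{eq:FG}\\
G(x)&=\Fp\frac{d\omega\,k^3}{\omega+x}=(x^2-m^2)F(x)-xF_0,\nonumber
\end{align}
continued analytically for $|x|>m$. They also give every integral in
Eq.~(\ref{eq:one}).

The energy denominators of the graphs o, i and c are, respectively,
$(\omega_1+x)^2$, $(\omega_2+x)(\omega_2+z)$ and $(\omega_1+x)(\omega_2+z)$,
each multiplied by $\omega_1+\omega_2+y$. Integrating over $\omega_2$ by partial
fractions leaves
\begin{align}
I_{\rm o}&=\Fp d\omega\,k\,\frac{G(\omega+y)}{(\omega+x)^2},\qquad
I_{\rm c}=\Fp d\omega\,k\,\frac{G(z)-G(\omega+y)}{(\omega+x)(\omega+y-z)},
\nonumber\\
I_{\rm i}&=\Fp\frac{d\omega\,k}{x-z}\left[\frac{G(\omega+y)-G(x)}{\omega+y-x}
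-\frac{G(\omega+y)-G(z)}{\omega+y-z}\right],
\label{eq:I}
\end{align}
with a limit understood at $x=z$. In Eqs.~(\ref{eq:S}) and (\ref{eq:I}), $k$ and
$F$ contain the mass $m_1$ of the meson that couples to the field, and $G$
contains the mass $m_2$ of the other meson.

We record these masses by symbols: a factor $v_\phi$ sets $m_1=m_\phi$ in the
function it multiplies, and $w_\phi$ sets $m_2=m_\phi$. Let $v_{pq}$ be
antisymmetric, and $w_{pq}$, $d_{pq}$ symmetric, with
\begin{gather}
v_{ud}=v_\pi,\quad v_{us}=v_K,\quad v_{ds}=0,\qquad
w_{ud}=w_\pi,\quad w_{us}=w_{ds}=w_K,\quad w_{pp}=0,\nonumber\\
d_{uu}=d_{dd}=\frac{w_\pi}4+\frac{w_\eta}{12},\quad
d_{ud}=-\frac{w_\pi}4+\frac{w_\eta}{12},\quad
d_{us}=d_{ds}=-\frac{w_\eta}6,\quad d_{ss}=\frac{w_\eta}3,\nonumber\\
\tau_{pq}=\tfrac12w_{pq}+\delta_{pq}d_{pp},\qquad
c_p=\sum_q\tau_{pq},\qquad o_p=\tfrac12\sum_qv_{pq}.
\end{gather}
The external baryon has flavours $p,r$, and emission of the first meson turns
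$p$ into $q$. Put $D=d_{pr}\pm\frac12w_{pr}$ for the external state and
$D'=d_{qr}\pm\frac12w_{qr}$ for the first intermediate state. In each case the
upper sign is for a sextet and the lower for a triplet. Let $\sum'$ add the term
with $p\leftrightarrow r$, also when $p=r$. The flavour factors are
\begin{align}
\av Z_{S,T}&={\sum}'\sum_q\tfrac12(1\pm\delta_{qr})\,v_{pq}\,Z,\qquad
\av1=o_p+o_r,\nonumber\\
N_\pm&=c_p+c_r\pm2D,\qquad N'_\pm=c_q+c_r\pm2D',\nonumber\\
\Gamma_{\sigma\sigma'}&=d_{pq}+\sigma\sigma'c_r+\sigma D+\sigma'D',
\label{eq:flav}\\
\Phi_\pm&={\sum}'\Big[\sum_q\tau_{pq}o_q+o_p(c_r\pm2D)\Big],\nonumber\\
\Phi_0&={\sum}'\Big[\sum_q\tau_{pq}(o_q+v_{qr})-o_pc_r\Big].\nonumber
\end{align}

To derive Table~\ref{tab:S}, note that spin and flavour factorize along each
path. The sum over $l_\alpha$, weighted with $l_\alpha$, contracts the spin
indices of the first meson with $-i\epsilon_{3ij}$. Those of the second meson
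are contracted with each other. For example, the crossed graph of the path $STS$
gives
\[
-i\epsilon_{3ij}\langle m|J^i|k\rangle\langle j|J^k|n\rangle
=-\langle m|J^3|n\rangle .
\]
The other contractions follow from Eq.~(\ref{eq:JK}) in the same way. They are
the numerical prefactors in the table.

In flavour space the four vertices are $t_{\sigma_1},\dots,t_{\sigma_4}$, with
$\sigma=-$ where the multiplet changes and $\sigma=+$ otherwise. The squared
amplitude for $p\to q$ is $\frac12(1\pm\delta_{qr})$ per quark, which gives the
bracket $\av{\ }_{S,T}$. The matrix $\sum_Aw_At^At^A$ has eigenvalues $c_p$, and
$\sum_Aw_At^{A(1)}t^{A(2)}$ has eigenvalues $D$. This gives $N_\pm$ and
$N'_\pm$.

For a one-quark matrix $O$, let $\tilde O=\sum_Aw_At^AOt^A$. Expanding and using
the exchange symmetry of the initial and final states $|i\rangle$,
$|i'\rangle$, one finds
\begin{equation}
\sum_Aw_A\langle i'|t^A_\sigma\,O_\pm\,t^A_{\sigma'}|i\rangle
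=2\langle i'|\tilde O^{(1)}+O^{(1)}\big(\sigma\sigma'c^{(2)}+\sigma D_i
+\sigma'D_{i'}\big)|i\rangle ,
\label{eq:vertex}
\end{equation}
whenever that symmetry allows the transition. If $O$ changes $p$ into $q$, then
$\tilde O=d_{pq}O$, and we obtain $\Gamma_{\sigma_2\sigma_4}$.

When the field is on the inner meson and $\sigma_2=\sigma_3$, the sum over the
two charges is a commutator. It equals the diagonal matrix $o^{(1)}+o^{(2)}$, and
Eq.~(\ref{eq:vertex}) gives $\Phi_\pm$. For $(\sigma_2,\sigma_3)=(-,+)$ the same
sum multiplies the component $|qr\rangle$ of a sextet by $o_q-o_r+v_{qr}$, which
gives $\Phi_0$.

We now show that the finite parts are the renormalized values of the
dimensionally regularized graphs. At large $\omega$ a regularized integrand is a
sum of terms $\omega^n(\nu/2\omega)^{s\varepsilon}$, with $s=2$ or $4$. Their
integrals beyond $\bar\omega$ cancel the terms dropped in Fp, and for $n=-1$
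they leave in addition $1/(s\varepsilon)$. So, if the integrand has a limit as
$\varepsilon\to0$, the integral equals its finite part, plus the coefficients of
$1/\omega$ divided by $s\varepsilon$, plus ${\cal O}(\varepsilon)$.

In Eq.~(\ref{eq:FG}) these coefficients are polynomials in $x$ and $m^2$. The
regularized functions can therefore be written as $\hat F+P_F$ and $\hat G+P_G$,
with $P_{F,G}$ polynomial and $\hat F\to F$, $\hat G\to G$.

In the two-loop graphs, the terms with $P_G$ are one-loop graphs with a
polynomial vertex. This vertex is a baryon self-energy in $I_{\rm o}$, a
one-meson vertex in $I_{\rm c}$ and a two-meson vertex in $I_{\rm i}$. Partial
fractions reduce the remaining terms to products $(\hat F+P_F)\hat G$ and to
differences or derivatives, at fixed $y$, of
\[
W(x,y)=\int d\omega\,k^{1-2\varepsilon}\,\frac{\hat G(\omega+y)}{\omega+x}.
\]
The terms $P_F\hat G$ are again one-loop graphs, with a vertex of type $M$ or
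$Y$. The product ${\cal FG}$ is treated in the same way. For $W$ we use the
expansion at large $E$,
\begin{equation}
\int_{m_2}^\infty\frac{d\omega\,k^{3-2\varepsilon}}{\omega+E}
=-\frac{\pi\,(E^2-m_2^2)^{3/2-\varepsilon}}{\sin2\pi\varepsilon}
+\sum_{n\ge0}\frac1{E^{2n+1}}\int_{m_2}^\infty d\omega\,
\omega^{2n}k^{3-2\varepsilon}.
\end{equation}
The first term and $P_G$ contribute polynomials in $x,y,m_1^2,m_2^2$ to the
coefficient of $1/\omega$ in $W$. In the sum only $n=0$ contributes. That term
is not polynomial in $m_2^2$, but it is independent of $x$ and drops out of the
differences and derivatives.

All subtractions are thus $SU(3)$-covariant polynomial vertices, and a given
subgraph is subtracted in the same way wherever it occurs. Such vertices are the
leading terms of chirally invariant operators with $d\le5$, whose other terms
enter at this order only through $\kappa$. They are absorbed in $H$, $X$, $M$,
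$Y$ and $\kappa$. With these renormalized couplings, Eq.~(\ref{eq:main}) is
finite and independent of $\nu$ to the order considered.

The integrals are elementary for $\Delta=0$ and $m_1=m_2=m$. In that case
\[
F(0)=-\tfrac\pi2m,\quad F'(0)=L+1,\quad G(0)=\tfrac\pi2m^3,\quad
G'(0)=-\tfrac34m^2(2L+1).
\]
For $\omega=m\cosh\theta$ we have $G(\omega)=k^2(\omega L+k\theta)-\omega F_0$,
and an integration by parts gives $\Fp d\omega\,k^4\theta/\omega^2=\pi m^3/2$.
Hence
\begin{equation}
I_{\rm c}=-\frac{\pi m^3}{8}(10L+7),\qquad
I_{\rm o}=-I_{\rm c}-F'G,\qquad I_{\rm i}=-I_{\rm c}-FG'.
\label{eq:deg}
\end{equation}
Let $\bar C$ be the sum of $gC$ over the paths, and let $\bar C_{\rm r}$ be the
coefficient of $FG$ in ${\cal FG}$. Then
\begin{equation}
\mu^{(2)}=\frac{e\,m^3}{768\pi^3f^4}\Big[\bar C_{\rm o}(6L+3)
+\bar C_{\rm i}(4L+4)+(\bar C_{\rm r}-2\bar C_{\rm c})(10L+7)\Big].
\end{equation}
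The one-loop terms of the same order contain only $F$, $F''$, $G$ and $G''$ at
$x=0$, and none of these has a logarithm. The complete $m^3\ln m$ term is
therefore
\begin{equation}
\mu_l\big|_{m^3\ln m}=\frac{e\,\gamma\,m^3}{384\pi^3f^4}\ln\frac m\nu,\qquad
\gamma=3\bar C_{\rm o}+2\bar C_{\rm i}-10\bar C_{\rm c}+5\bar C_{\rm r}.
\label{eq:log}
\end{equation}
It depends only on the chiral limit values of $g_2$, $g_3$ and $f$.
Table~\ref{tab:log} gives the coefficients for pion loops alone and for a
degenerate octet. The pion contribution is purely isovector, so the first two
columns determine it for the whole sextet.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}\hline
 & $\Sigma_c^{++},\Sigma_b^+$ (pions) & $\Xi_c^{\prime+},\Xi_b^{\prime0}$ (pions)
 & $SU(3)$ limit\\ \hline
overall factor & $1$ & $1/8$ & $(e_p+e_r)/4$\\ \hline
$\bar C_{\rm o}$ & $(4,1,9)$ & $(6,3,9)$ & $(40,12,72)$\\
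$\bar C_{\rm i}$ & $(1,9,0)$ & $(-1,3,0)$ & $(11,71,0)$\\
$\bar C_{\rm c}$ & $(1,6,1)$ & $(-1,4,-1)$ & $(11,48,9)$\\
$\bar C_{\rm r}$ & $(4,5,1)$ & $(6,9,3)$ & $(40,52,12)$\\ \hline
$\gamma$ & $(24,-14,22)$ & $(56,20,52)$ & $(232,-42,186)$\\ \hline
\end{tabular}
\caption{Coefficients of $(a^4,a^2b^2,b^4)$ for $\Delta=0$.}
\label{tab:log}
\end{table}

The nucleon provides a check, with $X^{iA}=g_A\sigma^i\tau^A/2$.
Eq.~(\ref{eq:one}) gives the known term $-eg_A^2m/(16\pi f^2)$ in the proton
moment \cite{caldi}. At $B=0$, Eq.~(\ref{eq:E4}) reduces to
\[
E^{(4)}=\frac{9g_A^4}{2(12\pi^2f^2)^2}\int
\frac{d\omega_1d\omega_2\,k_1^3k_2^3}{\omega_1\omega_2(\omega_1+\omega_2)} .
\]
The $m^2$ derivative of this integral has the same logarithm as $-3I_{\rm c}$, so
the integral contains $\frac32\pi m^5L$. Write the one-loop energy
$-3g_A^2m^3/(32\pi f^2)$ in terms of the lowest order mass, using
$m^2=m_0^2[1+m_0^2L/(16\pi^2f^2)+\dots]$. The total coefficient of $m_0^5L$ is
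then $3g_A^2(16g_A^2-3)/(1024\pi^3f^4)$, which is the known two-loop result
\cite{mcg,schi}.

The flavour factors can be checked separately. At $\Delta=0$,
$\bar C_{\rm o}+\bar C_{\rm i}-2\bar C_{\rm c}$ is the weighted sum of
$\zeta_\alpha\av{[X_\alpha,X_\beta]^\dagger[X_\alpha,X_\beta]}$. For $a=b$ the
commutator is a sum of one-quark operators. Evaluating it directly for the
$\Omega_Q$ gives $a^4v_K(2d_{ss}-4d_{us}-6c_u-5w_K)$, in agreement with
Table~\ref{tab:S}.

At order $1/\Lc^2$, Eq.~(\ref{eq:one}) is $e{\cal F}(0)/(8\pi^2f^2)$. Because the
external sextet is on shell, $\Delta$ enters the $g_3^2$ loop, as in
ref.~\cite{wang}, whereas ref.~\cite{ban} has it in the $g_2^2$ loop. This does
not affect the relations found in ref.~\cite{ban}. Beyond that order the $SU(3)$
relations are broken \cite{wang}, but the combination
\begin{equation}
{\cal R}=\mu_l(dd)+\mu_l(ss)-2\mu_l(ds)
\end{equation}
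receives nothing from the first two terms of Eq.~(\ref{eq:main}). The reason is
that it selects $U$-spin two, while $Q$ is a $U$-spin singlet, $\chi$ carries at
most $U=1$, and the charged mesons form doublets.

For the same reason only neutral mesons contribute to ${\cal R}$ through the
insertion of $M$ at order $1/\Lc^3$. The corresponding combination of the $N_\pm$
is $\pm\frac12(w_\pi-4w_K+3w_\eta)$. Let $\delta_S$ and $\delta_T$ be the mass
increments per strange quark in the two multiplets. Eq.~(\ref{eq:one}) then gives
\begin{align}
{\cal R}={}&\frac{eb^2(\delta_T-\delta_S)}{8\pi^2f^2}\,(v_\pi-v_K)F'(-\Delta)
\nonumber\\
&+\frac{h_0}{36\pi^2f^2}\,(w_\pi-4w_K+3w_\eta)\big[b^2G'(-\Delta)-a^2G'(0)\big]
+{\cal O}(1/\Lc^4).
\end{align}
This is scale independent by the Gell-Mann--Okubo formula. The second line is
implicit in refs.~\cite{wang,meng}, which neglect splittings within the
multiplets.

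To gauge the size of the new terms, take the quark model values $a=b=0.75$, with
$\nu=1$ GeV and $\Delta=0$. For pion loops in the $\Sigma_Q$, the ratio of
Eq.~(\ref{eq:log}) to the leading loop is $-2a^2m^2L/(3\pi^2f^2)$. This is about
$0.17$ at $m=140$ MeV and $0.5$ at $m=300$ MeV. For a degenerate octet at the
kaon mass the ratio is about $1.5$. These figures are only indicative, since
unknown couplings compensate their scale dependence. They suggest that two-loop
terms matter over the mass range of ref.~\cite{lat}, and that kaon loops converge
poorly.

\section{Two-loop results for $T$-baryons ($s_l=0$)}
\label{sec:T}

At order $1/m_Q$ the kinetic operator does not act on the heavy quark spin
${\bf s}_Q$, so it gives no MM to a $T$-baryon. The Pauli operator is
proportional to the conserved ${\bf s}_Q$ and gives $\mu_Q$ without chiral
corrections. The rest comes from one insertion of the chromomagnetic operator,
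for which the baryon is still static.

Section~\ref{sec:form} therefore applies, with terms linear in ${\bf s}_Q/m_Q$
added to $H$, $X$, $M$, $Y$ and the tadpole. To first order we may replace
${\bf s}_Q$ by its expectation value $(0,0,\frac12)$.

For the $\Lambda_Q$, which cannot mix with the $\Sigma_Q$ at $B=0$, this accounts
for the whole two-loop moment. For the $\Xi_Q$ one must add the effect of mixing
with the $\Xi_Q'$. If ${\cal H}(E,B)$ is $H-BM$ plus the irreducible
self-energy, the extra term is
\begin{equation}
-\frac{2\,{\cal H}_{TS}\,\partial_B{\cal H}_{TS}}
{(1-\partial_E{\cal H}_{TT})(E-{\cal H}_{SS})}\bigg|_{B=0}.
\end{equation}
Both ${\cal H}_{TS}$ and $B\partial_B{\cal H}_{TS}$ start at ${\cal O}(p^2)$, and
the denominator is ${\cal O}(p)$. This term thus needs only one-loop input, and
we do not expand it.

We evaluate the part of Eq.~(\ref{eq:two}) that involves no unknown $1/m_Q$
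coupling. It comes from the hyperfine term
$\frac23\delta\,{\bf s}_Q\cdot{\bf J}\to\frac13\delta J^3$, where
$\delta=M_{S^*}-M_S$. The external light system has no spin, so in each
intermediate state $J^3$ is minus the total $L^3$ of the mesons. The hyperfine
term therefore replaces $\omega_n$ by $\omega_n-\frac13\delta\,l_n$ in all energy
denominators. At one loop this gives $-e\delta b^2\av1F'(\Delta)/(12\pi^2f^2)$,
the contribution studied in refs.~\cite{sava,ban}.

At two loops there are two paths. By Eq.~(\ref{eq:JK}), the spin amplitude for
$SSS$ is antisymmetric in the two mesons and has square $1-\delta_{l_1l_2}$. For
$STS$ it is symmetric and has square $\delta_{l_1,-l_2}$. The sums of
$(l_1^2,\,l_1l_2)$ with these weights are $(4,-2)$ and $(2,-2)$. For the product
term they are $(6,0)$. It follows that
\begin{equation}
\mu^{(2)}_{\rm hf}=-\frac{e\,\delta}{288\pi^4f^4}\Big\{\sum_{\rm paths}
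g\,\big(C_{\rm o}I_{\rm o}+C_{\rm i}I_{\rm i}+2C_{\rm c}I_{\rm c}\big)
+6b^4\av1N_-\,(F'G)'(\Delta)\Big\}.
\label{eq:T}
\end{equation}
The $C$ are now the differential operators of Table~\ref{tab:T}, and the flavour
factors are those of Eq.~(\ref{eq:flav}) for an external triplet.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}\hline
path & $SSS$ & $STS$\\ \hline
$g$ & $a^2b^2$ & $b^4$\\
$(x,y,z)$ & $(\Delta,\Delta,\Delta)$ & $(\Delta,0,\Delta)$\\
$C_{\rm o}$ & $\av{N'_+}_S(4\partial_x+2\partial_y)$
 & $2\av{N'_-}_S\,\partial_x$\\
$C_{\rm i}$ & $2\Phi_-(\partial_y-\partial_x-\partial_z)$
 & $-2\Phi_-(\partial_x+\partial_z)$\\
$C_{\rm c}$ & $-\av{\Gamma_{+-}}_S(4\partial_x+2\partial_y-2\partial_z)$
 & $2\av{\Gamma_{--}}_S(\partial_x-\partial_z)$\\ \hline
\end{tabular}
\caption{Two-loop hyperfine coefficients for $T$-baryons.}
\label{tab:T}
\end{table}

For $\Delta=0$ and a degenerate octet, Eq.~(\ref{eq:T}) contains a double
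logarithm, which no one-loop graph can produce. Shift $\omega_1$ by $x_1$ and
$\omega_2$ by $x_2$ in the denominators. To first order in the shifts,
Eq.~(\ref{eq:I}) gives the coefficients $\frac12(3x_2-x_1)$, $x_1$ and
$\frac12x_1$ of $m^2L^2$ in $I_{\rm o}$, $I_{\rm i}$ and $I_{\rm c}$. The flavour
factors are $\av1=\frac32(e_p+e_r)$ and
\[
N'_+=\tfrac{10}3,\quad N'_-=2,\quad N_-=4,\quad \Phi_-=\tfrac52\av1,\quad
\Gamma_{+-}=-\tfrac52,\quad \Gamma_{--}=\tfrac32 .
\]
The braces in Eq.~(\ref{eq:T}) then contain
$\av1(\frac{10}3a^2b^2-36b^4)\,m^2L^2$, so that
\begin{equation}
\mu(T)\big|_{m^2\ln^2m}=\frac{e\,(e_p+e_r)\,\delta}{2304\pi^4f^4}\;
g_3^2\,(108g_3^2-5g_2^2)\;m^2\ln^2\frac m\nu .
\end{equation}

\section{Conclusions}
\label{sec:fin}

We have extended the chiral expansion of the $S^{(*)}$ moments in the heavy quark
limit to ${\cal O}(1/\Lc^4)$. This is two orders beyond ref.~\cite{ban} and one
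beyond refs.~\cite{wang,meng}. The two-loop term, Eq.~(\ref{eq:S}), is the same
for $c$ and $b$ baryons and depends only on $g_2$, $g_3$, $f$, $\Delta$ and the
meson masses. At $\Delta=0$ it fixes the coefficient of $m^3\ln m$. The tree and
one-loop terms contain further couplings, which symmetry does not determine and
which we have not fitted.

For the $T$-baryons we have evaluated the two-loop hyperfine term and its double
logarithm. The terms proportional to unknown $1/m_Q$ couplings are left in the
matrix form of Eqs.~(\ref{eq:one}) and (\ref{eq:two}).

The pion part of these results can be tested against the quark mass dependence of
lattice moments. A precise comparison for charm will also require the $1/m_Q$
corrections to $\mu_l$.

\end{document}
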